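# Measuring the higher Renyi entropies on a quantum computer with the optimal number of state preparations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renyi entropies give a quantum computer access to the entanglement spectrum of a simulated many-body state. We determine, up to a constant factor, how often the state-preparation circuit must be run to measure them at every order $n\ge3$. For subsystems of dimension $d$ and fixed accuracy, the number is $\Theta(d^{3/2-3/(2n)})$, even when the circuit can be controlled and reversed. Earlier lower bounds were at most linear in $d$. We also prove that measuring the largest eigenvalue of the reduced density matrix to accuracy $\eta$ takes $\Omega(\eta^{-3/2})$ runs, which rules out Heisenberg scaling for this quantity.

---

A quantum computer can prepare a correlated state whose wave function is too large to record, so its entanglement has to be measured directly. Linke *et al.* [1] did this for the two-site Fermi-Hubbard model on trapped ions, obtaining the second Renyi entropy from two adiabatically prepared copies and a controlled-swap (C-Swap) gate. Their experiment is the lowest-order case of a scheme that reconstructs the leading part of the entanglement spectrum from Renyi entropies of increasing order [2]. In this Letter we find the optimal cost of the higher orders and attain it with two copies of the system. The results are analytical.

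Let $|\Psi\rangle$ be a state of subsystems $A$ and $B$, and let $x_i$ be the eigenvalues of the reduced density matrix $\rho_A$. For real $n>1$,

$$R_n=\sum_i x_i^n,\qquad S_n=\frac{\log R_n}{1-n},\qquad S_\infty=-\log x_{\max}. \tag{1}$$

We are given a unitary $V$ with $V|0\rangle=|\Psi\rangle$, such as the preparation circuit of Ref. [1]. A *call* is one use of $V$ or $V^\dagger$, possibly controlled. Other gates are free, and a protocol must succeed with probability at least $2/3$ for every $V$. This is the standard purified-query model [3].

For integer $n$, the C-Swap measurement generalizes to a controlled permutation of $n$ copies [2,4]. At fixed accuracy in $S_n$ it uses of order $e^{2(n-1)S_n}$ calls, or $e^{(n-1)S_n}$ with amplitude estimation [5]. Huang *et al.* [6] recently obtained $\tilde O(d^{3/2-3/(2n)}/\epsilon)$ calls for $n\ge3$ and accuracy $\epsilon$ (see also [7]). The tilde hides logarithms.

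The best lower bounds at fixed accuracy are $\Omega(d^{1-1/n})$ for integer $n$ and $\tilde\Omega(d)$ for non-integer $n$ [6,8]. They are square roots of lower bounds on the number of copies [9]. Since $O(d^2)$ copies suffice [10], that method cannot go beyond $d$. We prove the following.

**Theorem 1.** *Fix a real $n\ge3$ and $0<\epsilon\le1$. Given that $S_n\le S$, the number of calls necessary and sufficient to measure $S_n$ to within $\epsilon$ is, for large $S$,*

$$\Theta\!\left(\exp\left[\frac{3(n-1)}{2n}\,S\right]\right). \tag{2}$$

*The upper bound holds in any dimension. The lower bound holds already when $A$ and $B$ have dimension $\lfloor e^S\rfloor$. In dimension $d$ the cost is therefore $\Theta(d^{3/2-3/(2n)})$. If $\epsilon$ varies with $d$, the cost is*

$$\Omega\!\left(\min\left\{d^{3/2},\,(d^{n-1}/\epsilon)^{3/(2n)}\right\}\right), \tag{3}$$

*with a constant depending only on $n$.*

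**Theorem 2.** *Measuring $x_{\max}$ to within $\eta$ takes $\Omega(\eta^{-3/2})$ calls when both subsystems have dimension at least $1/\eta$. Measuring $S_\infty$ to within $1$ in dimension $d$ takes $\Omega(d^{3/2})$ calls. Both bounds are tight up to logarithms.*

The table compares the costs at fixed accuracy.

| Order | Controlled permutation with amplitude estimation | Previous lower bound | This work |
|---|---|---|---|
| $3$ | $O(d^2)$ | $\Omega(d^{2/3})$ | $\Theta(d)$ |
| $4$ | $O(d^3)$ | $\Omega(d^{3/4})$ | $\Theta(d^{9/8})$ |
| integer $n\ge3$ | $O(d^{n-1})$ | $\Omega(d^{1-1/n})$ | $\Theta(d^{3/2-3/(2n)})$ |
| non-integer $n>3$ | – | $\tilde\Omega(d)$ | $\Theta(d^{3/2-3/(2n)})$ |
| $\infty$ | – | $\Omega(d)$, from [9,11] | $\tilde\Theta(d^{3/2})$ |

The lower bounds are the main contribution. Our upper bound has the dimension exponent of Ref. [6]. It removes the logarithms for $n>3$ and replaces the dimension by $e^S$, at the price of a worse dependence on $\epsilon$.

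Theorem 1 conflicts with one claim in the literature. References [6,8] quote from Corollary 5 of Ref. [12] an upper bound $\tilde O(r/\epsilon^{1+1/n})$ for rank $r$ and all $n>1$. Theorem 1 shows that this bound, as quoted, cannot hold for $n>3$. We have not examined its proof and do not identify a faulty step. There is no conflict for $n\le3$.

The argument has four steps. First, we build the measurement circuit. Second, we construct two ensembles of states with different entropies. Third, we show that a call acts almost entirely within a space of holomorphic functions of the unknown state. Finally, we show that the two ensembles act almost identically on this space. Complete proofs are in the Supplementary Material.

The circuit uses a second register $A'B'$ and the identity [3,13]

$$Y=V_{A'B'}^\dagger\,\mathrm{Swap}_{AA'}\,V_{A'B'},\qquad \langle0|Y|0\rangle_{A'B'}=\rho_A. \tag{4}$$

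Controlling $Y$ requires only replacing the swap by a C-Swap. Phase estimation then samples the eigenvalue $x_i$ with probability $x_i$. As in multilevel estimation [6,14], we treat each octave of the spectrum separately. The most expensive octaves lie near $q=e^{-(n-1)S/n}$. Resolving an eigenvalue there costs $1/q$ calls, and amplifying its weight takes $q^{-1/2}$ repetitions. The product is Eq. (2).

To show that the product is unavoidable, we hide a few large eigenvalues in a flat spectrum. One eigenvalue raised by $1/s$ and $k$ eigenvalues raised by $1/(s\sqrt k)$ change $R_2$ equally to leading order, but change the higher moments differently. Moment matching also underlies the copy lower bounds of Refs. [8,15]. We use a version that can be solved exactly.

Take an integer $k\ge1$ and a real $s$ with $16\le s\le d$. Ensemble $1$ has parameters $(k_1,s_1)=(1,s)$. Ensemble $0$ has $k_0=k$, and $s_0\ge s$ is fixed by

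$$\frac{k_0}{s_0(s_0+k_0)}=\frac1{s(s+1)}\equiv\beta. \tag{5}$$

In ensemble $b$ we draw the $d\times d$ matrix

$$M=W_0\Delta_1W_1\cdots\Delta_{k_b}W_{k_b},\qquad \Delta_j=\mathrm{diag}(\sqrt{y_j},1,\dots,1). \tag{6}$$

The $W_j$ are Haar-random unitaries, $1/y_j$ has the distribution $\mathrm{Beta}(s_b+j,d)$, and all are independent. The state and its preparation circuit are

$$|\Psi_M\rangle=\frac1{\|M\|_2}\sum_{i,j=1}^dM_{ij}|i\rangle|j\rangle,\qquad V_M=1-\big(|0\rangle-|\Psi_M\rangle\big)\big(\langle0|-\langle\Psi_M|\big). \tag{7}$$

Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Each subsystem has one extra level, so that $|0\rangle=|0\rangle_A|0\rangle_B$ is orthogonal to $|\Psi_M\rangle$. This shift of the dimension affects only constants.

**Proposition 3.** *A protocol whose average acceptance probabilities in the two ensembles differ by at least $1/5$ makes $\Omega(s^{3/2})$ calls, with an absolute constant.*

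To see why, regard the amplitudes of the computer as functions of $M$. Apart from normalization, creating a copy of $|\Psi_M\rangle$ multiplies them by entries of $M$, which keeps them holomorphic. Removing a copy multiplies them by entries of $\bar M$. We compute the non-holomorphic part that this produces and find that its norm is only $O(s^{-3/2})$. On holomorphic functions each ensemble is described by one scalar function $r_b(c)$, and Eq. (5) makes $r_0$ and $r_1$ agree to first order in $c$. The remaining difference also contributes $O(s^{-3/2})$ per call. The theorems follow by taking $s$ of order $(d^{n-1}/\epsilon)^{1/n}$ or of order $d$.

In summary, the number of state preparations needed for a Renyi entropy of order $n\ge3$ is given by Eq. (2). The upper bound applies directly to ideal circuits for the Fermi-Hubbard model. The lower bound concerns protocols that treat $V$ as a black box, so a faster method must use more, such as the locality of the Hamiltonian. We do not treat gate noise, the order $n=2$, or the optimal joint dependence on $d$ and $\epsilon$.

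---

## Supplementary material

### The measurement circuit

In this subsection constants $C$ depend only on $n$. Put $q=e^{-(n-1)S/n}$, so that $R\equiv R_n\ge q^n$. It suffices to estimate $R$ to relative error $C\epsilon$ for $\epsilon\le1/4$.

We use amplitude estimation in the following form [5]. If a circuit has success amplitude $x=\sin\vartheta$, its output is a superposition of eigenvectors of the Grover iterate with phases $\pm2\vartheta$. On either eigenvector, $L$-step phase estimation returns $z\in\{0,\dots,L-1\}$ with probability

$$\frac{\sin^2(L\vartheta)}{L^2\sin^2(\vartheta\mp\pi z/L)}.$$

Set $\hat x=\sin(\pi z/L)$. Summing the tail and using $\sin^2(L\vartheta)\le\frac\pi2\min(1,Lx)$ gives

$$\Pr(|\hat x-x|\ge v)\le C\min(1/L,x)/v\qquad(v\ge1/L). \tag{S1}$$

It follows that $\hat x^2$ estimates $a=x^2$ to within $C\sqrt a/L$ with probability at least $3/4$. If $Lx$ is below a small constant, then $\hat x=0$ with that probability. Otherwise $|\hat x-x|\le C/L$ with that probability, and $1/L=O(x)$.

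For $n=3$, apply $Y$ to $|\Psi\rangle|0\rangle$. The second register is found in $|0\rangle$ with probability $\|\rho_A|\Psi\rangle\|^2=R_3$, so $O(q^{-3/2}/\epsilon)$ calls suffice. This case is known [6].

Now let $n>3$. On the $i$th Schmidt vector, $Y$ has success amplitude $x_i$. Amplitude estimation for $Y$ on the input $|\Psi\rangle$ therefore estimates a random eigenvalue $x$, equal to $x_i$ with probability $x_i$. Let $l=\lceil2n\rceil$, and let $\hat x$ be the median of $2l-1$ phase estimations on the same system registers. These are independent on each eigenvector, so

$$\Pr(|\hat x-x|\ge v\mid x)\le C\,[\min(1/L,x)/v]^l\qquad(v\ge1/L). \tag{S2}$$

Define $H(u)=u^{n-1}\max(0,1-|\log_2u|)$, with $H(0)=0$. It is Lipschitz and supported on $[1/2,2]$. With $t_j=2^{-j}q$,

$$R=\mathbb E\,x^{n-1}=\sum_{j\in\mathbb Z}t_j^{n-1}\,\mathbb E\,H(x/t_j).$$

Keep the terms with $(\epsilon q^n)^{1/(n-1)}\le t_j\le2$. The others sum to at most $C\epsilon R$.

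At level $j$ put $\epsilon_j=\epsilon/(1+j^2)$ and $L_j=\lceil1/(\epsilon_jt_j)\rceil$. Write $u=x/t_j$ and $\hat u=\hat x/t_j$. Then

$$\big|\mathbb E[H(\hat u)\mid x]-H(u)\big|\le C\epsilon_j\min(1,u)^{2n-1}. \tag{S3}$$

For $u\ge1/4$ this holds because (S2) gives $\mathbb E[|\hat u-u|\mid x]\le C\epsilon_j$. For $u<1/4$ we have $H(u)=0$, and $H(\hat u)\ne0$ has probability at most $C\min(\epsilon_j,u)^l$.

Let $a_j=\mathbb E\,H(\hat u)$. By (S3), $t_j^{n-1}a_j$ differs from the $j$th term of the sum by at most $C\epsilon_jR$. Using also $H(u)\le C\min(1,u)^{2n-1}$ and $\sum_ix_i^{2n}\le R^2$, we get

$$a_j\le C\min\{R/t_j^{n-1},\ R^2/t_j^{2n-1}\}. \tag{S4}$$

Run the procedure coherently and rotate a flag qubit so that it is set with probability $2^{1-n}H(\hat u)$. Estimate $a_j$ by amplitude estimation with

$$N_j=\big\lceil\epsilon_j^{-1}t_j^{-1/2}\big\rceil\quad(j<0),\qquad N_j=\big\lceil\epsilon_j^{-1}(t_j^{n-1}/q^n)^{1/2}\big\rceil\quad(j\ge0)$$

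steps. By (S4), the error in $t_j^{n-1}a_j$ is at most $C\epsilon_jR$ with probability at least $3/4$. Taking the median of $O(1+|j|)$ repetitions makes all levels succeed together with probability at least $2/3$. The total error is then at most $C\epsilon R$.

Every quantity rounded up above is at least $1$, so the number of calls is at most

$$\frac{C}{\epsilon^2q^{3/2}}\left[\sum_{j<0}(1+|j|)^5\,2^{3j/2}+\sum_{j\ge0}(1+j)^5\,2^{-j(n-3)/2}\right]=O(q^{-3/2}/\epsilon^2).$$

This proves the upper bound in Theorem 1.

For Theorem 2, note that an eigenvalue of at least $t$ has weight at least $t$. A median of $O(\log(2/t))$ phase estimations with $L=O(1/\delta)$ errs by more than $\delta/3$ with probability below $t/10$. Amplitude estimation then distinguishes $x_{\max}\ge t$ from $x_{\max}\le t-\delta$ with $\tilde O(t^{-1/2}/\delta)$ calls. Bisection gives $\tilde O(\eta^{-3/2})$ calls for $x_{\max}$. Taking $\eta=1/(2d)$ gives $\tilde O(d^{3/2})$ calls for $S_\infty$.

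### Averages over the two ensembles

The rational irreducible representations $\pi_\lambda$ of $GL(d)$ are labelled by *signatures*, which are integer vectors $\lambda_1\ge\dots\ge\lambda_d$. Let $\pi_\lambda$ act on $\mathcal V_\lambda$, of dimension $D_\lambda$, unitarily on $U(d)$. Its matrix elements span a space $\mathcal H_\lambda$ of holomorphic functions on $GL(d)$. By the Peter-Weyl theorem,

$$\mathcal H\equiv L^2(U(d))=\bigoplus_\lambda\mathcal H_\lambda.$$

The product $\mathcal V_\lambda\otimes\mathbb C^d$ contains each signature $\lambda+e_i$ once, where $e_i$ is the $i$th unit vector. Define

$$c_i=\lambda_i-i+1,\qquad p_i(\lambda)=\frac{D_{\lambda+e_i}}{dD_\lambda}=\frac1d\prod_{j\ne i}\left(1+\frac1{c_i-c_j}\right), \tag{S5}$$

where the last equality is Weyl's dimension formula. The $p_i$ sum to one. The product vanishes if $\lambda+e_i$ is not a signature, and such $i$ are omitted from sums. We call $c_i$ the *content* of the step $\lambda\to\lambda+e_i$.

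Suppose that the distribution of $M$ is invariant under left and right multiplication by unitaries. Schur's lemma gives $\mathbb E\,\pi_\kappa(M)^\dagger\pi_\kappa(M)=\phi(\kappa)\,1$ whenever this expectation is finite. For the Haar distribution, $\phi=1$.

We need one inner-product formula. Fix a linear map $\Lambda:\mathcal V_\nu\to\mathcal V_{\nu'}$ and a tensor power $\mathcal Y$ of $\mathbb C^d$. For intertwiners $\iota:\mathcal V_\kappa\to\mathcal V_\nu\otimes\mathcal Y$ and $\iota':\mathcal V_\kappa\to\mathcal V_{\nu'}\otimes\mathcal Y$, define an operator on $\mathcal Y$ by

$$F[\iota,\iota'](M)=\mathrm{Tr}_{\mathcal V_{\nu'}}\big[(\Lambda\otimes1)\,\iota\,\pi_\kappa(M)\,\iota'^\dagger\big].$$

Functions with different $\kappa$ are orthogonal. For equal $\kappa$,

$$\mathbb E\,\mathrm{Tr}\big(F[\jmath,\jmath']^\dagger F[\iota,\iota']\big)=\frac{\phi(\kappa)D_\kappa\|\Lambda\|_2^2}{D_\nu D_{\nu'}}\,(\jmath^\dagger\iota)\,\overline{(\jmath'^\dagger\iota')}, \tag{S6}$$

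where $\jmath^\dagger\iota$ and $\jmath'^\dagger\iota'$ are scalars. This follows from the Schur relations $\mathbb E\,\pi_\kappa^\dagger O\pi_\kappa=\phi(\kappa)(\mathrm{Tr}\,O/D_\kappa)1$ and $\mathrm{Tr}_{\mathcal Y}(\iota\jmath^\dagger)=(\jmath^\dagger\iota)(D_\kappa/D_\nu)1$.

**Lemma 1.** *In ensemble $b$, $\phi_b(\lambda)$ is finite for $\lambda_1\le s/2$, and $\phi_b(0)=1$. Within this range,*

$$\phi_b(\lambda+e_i)/\phi_b(\lambda)=1+k_b/(s_b-c_i).$$

*Proof.* Weyl's character formula, with $d-1$ eigenvalues tending to one, gives

$$\frac{\mathrm{Tr}\,\pi_\lambda(\mathrm{diag}(1/u,1,\dots,1))}{D_\lambda}=\frac{(d-1)!}{(1-u)^{d-1}}\sum_{i=1}^d\frac{u^{-c_i}}{\prod_{j\ne i}(c_i-c_j)}.$$

Integrate against the $\mathrm{Beta}(z,d)$ density, which is proportional to $u^{z-1}(1-u)^{d-1}$, with $z>\lambda_1$. Up to a factor independent of $\lambda$, the result is

$$\sum_{i=1}^d\frac1{(z-c_i)\prod_{j\ne i}(c_i-c_j)}=\prod_{i=1}^d\frac1{z-c_i}.$$

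A step of content $c$ multiplies this by $(z-c)/(z-1-c)$. Averaging over the $W_j$ shows that $\phi_b$ is the product of these averages for $z=s_b+1,\dots,s_b+k_b$. The ratios telescope. ∎

Let $L_b^2$ be the space of square-integrable functions of $M$ in ensemble $b$. By (S6) with trivial $\mathcal Y$, the map

$$I_bf=\phi_b(\lambda)^{-1/2}f\qquad(f\in\mathcal H_\lambda,\ \lambda_1\le s/2)$$

is an isometry from this part of $\mathcal H$ into $L_b^2$. It is a truncated form of Hall's generalized Segal-Bargmann transform [16].

### The action of one call

Let $\mathcal E$ be the space of $d\times d$ matrices, identified with $\mathbb C^d\otimes\mathbb C^d$. Define $X:\mathcal H\to\mathcal E\otimes\mathcal H$ by $(Xf)(W)=Wf(W)/\sqrt d$. It maps $\mathcal H_\lambda$ into $\bigoplus_i\mathcal E\otimes\mathcal H_{\lambda+e_i}$.

Let $X^w$ be obtained by multiplying each block $\lambda\to\lambda+e_i$ of $X$ by a weight $w(\lambda,i)$. All these maps commute with left and right translation by $U(d)$, acting on the argument and on $\mathcal E$. Hence $X^{w\dagger}X^w$ is a scalar on each $\mathcal H_\lambda$, and (S6) gives

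$$X^{w\dagger}X^w\big|_{\mathcal H_\lambda}=\sum_ip_i(\lambda)\,|w(\lambda,i)|^2. \tag{S7}$$

Put $Z_b=\mathbb E\|M\|_2^2=d(1+k_b/s_b)$ and

$$r_b(c)=\frac{1+k_b/(s_b-c)}{1+k_b/s_b}=1+\beta c+\frac{\beta c^2}{s_b-c}. \tag{S8}$$

For $c\le s/2$ we have $0<r_b\le2$ and $r_1\ge1/2$. Let $X_b$ have the weights $\sqrt{r_b(c_i)}$, with weight zero on steps ending outside $\lambda_1\le s/2$. Let $\hat M_b$ denote multiplication by the $\mathcal E$-valued function $M/\sqrt{Z_b}$. Lemma 1 says that

$$\hat M_bI_bf=I_bX_bf\qquad(f\in\mathcal H_\lambda,\ \lambda_1\le s/2-1). \tag{S9}$$

Identity factors on $\mathcal E$ are suppressed. The central estimate is that the adjoints satisfy almost the same relation.

**Lemma 2.** *If $F$ is a finite sum of vectors in spaces $\mathcal E\otimes\mathcal H_\mu$ with $\mu_1\le s/2-1$, then*

$$\|\hat M_b^\dagger I_bF-I_bX_b^\dagger F\|^2\le12\,s^{-3}\|F\|^2.$$

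*Proof.* By (S9), $I_bX_b^\dagger F$ is the orthogonal projection of $\hat M_b^\dagger I_bF$ onto the span of the $I_b\mathcal H_\lambda$ with $\lambda_1\le s/2-1$. The left side therefore equals the quadratic form

$$\|\hat M_b^\dagger I_bF\|^2-\|X_b^\dagger F\|^2. \tag{S10}$$

This form is invariant under $U(d)\times U(d)$, and we diagonalize it.

The space $\mathcal E\otimes\mathcal H_\mu$ contains each representation $\mathcal V_\nu^*\otimes\mathcal V_{\nu'}$ of this group once, where $\nu$ and $\nu'$ range over signatures one step below $\mu$. That component consists of the functions $F_\mu=F[\iota_{\nu\mu},\iota_{\nu'\mu}]$ as $\Lambda$ varies. Here $\iota_{\nu\mu}:\mathcal V_\mu\to\mathcal V_\nu\otimes\mathbb C^d$ is an isometric intertwiner. By Schur's lemma we may fix $\nu,\nu',\Lambda$ and consider only the span of the $F_\mu$. Let $f_\mu$ be $F_\mu$ normalized in the Haar norm. These vectors are orthonormal.

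Let $\sigma$ swap two factors of $\mathbb C^d$. For any matrices $F,F'$,

$$\overline{\mathrm{Tr}(M^\dagger F')}\,\mathrm{Tr}(M^\dagger F)=\mathrm{Tr}\big[(F'\otimes M)^\dagger\,\sigma(F\otimes M)\sigma\big].$$

The right side pairs two holomorphic functions. Moreover,

$$F_\mu\otimes M=\sum_\kappa F[\iota_{\nu\mu\kappa},\iota_{\nu'\mu\kappa}],\qquad\iota_{\nu\mu\kappa}=(\iota_{\nu\mu}\otimes1)\iota_{\mu\kappa}.$$

Write $\sigma^{\nu\kappa}_{\mu'\mu}=\iota_{\nu\mu'\kappa}^\dagger\,\sigma\,\iota_{\nu\mu\kappa}$. Equation (S6) gives

$$\langle\hat M_b^\dagger I_bf_{\mu'},\hat M_b^\dagger I_bf_\mu\rangle=\frac1{Z_b}\sum_\kappa\frac{\phi_b(\kappa)}{\sqrt{\phi_b(\mu)\phi_b(\mu')}}\frac{D_\kappa}{\sqrt{D_\mu D_{\mu'}}}\,\sigma^{\nu\kappa}_{\mu'\mu}\,\overline{\sigma^{\nu'\kappa}_{\mu'\mu}}, \tag{S11}$$

where $\kappa$ is one step above both $\mu$ and $\mu'$. The same formula with $\phi=1$ and $Z=d$ gives $N_{\mu'\mu}\equiv\langle X^\dagger f_{\mu'},X^\dagger f_\mu\rangle$.

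Let $c_\mu$ be the content of $\nu\to\mu$. If $\nu=\nu'$, then $X^\dagger f_\mu$ lies in $\mathcal H_\nu$. If $\nu\ne\nu'$, then $X^\dagger f_\mu$ and $X_b^\dagger f_\mu$ both vanish, because $\mathcal H$ contains no such representation. In either case,

$$\langle X_b^\dagger f_{\mu'},X_b^\dagger f_\mu\rangle=\sqrt{r_b(c_\mu)r_b(c_{\mu'})}\,N_{\mu'\mu}. \tag{S12}$$

Suppose $\mu\ne\mu'$. Then $\nu=\nu'$, and the only $\kappa$ in (S11) is the entrywise maximum of $\mu$ and $\mu'$. The steps $\mu\to\kappa$ and $\mu'\to\kappa$ have contents $c_{\mu'}$ and $c_\mu$. By Lemma 1, (S11) equals (S12). Thus the form (S10) is diagonal in $\mu$.

For its diagonal entries we need the diagonal entries of $\sigma$, which are those of Young's orthogonal form [17]. On $\mathcal V\otimes\mathbb C^d$ let $J=\sum_{ij}E_{ij}\otimes|j\rangle\langle i|$, where $E_{ij}$ are the Lie algebra generators on $\mathcal V$. The Casimir eigenvalue $\sum_i\lambda_i(\lambda_i+d+1-2i)$ shows that $J$ equals the content on each component of $\mathcal V_\lambda\otimes\mathbb C^d$. The operators $J_1,J_2$ for two successive steps satisfy $J_2\sigma-\sigma J_1=1$.

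Let $c,c'$ be the contents of $\nu\to\mu$ and $\nu'\to\mu$, and let $c_i$ be that of $\mu\to\kappa=\mu+e_i$. The last relation gives

$$\sigma^{\nu\kappa}_{\mu\mu}=\frac1{c_i-c},\qquad\sigma^{\nu'\kappa}_{\mu\mu}=\frac1{c_i-c'}.$$

The partial trace of $\sigma$ is the identity, so $\sum_\kappa D_\kappa\sigma^{\nu'\kappa}_{\mu\mu}=D_\mu$. Equivalently, $\sum_ip_i(\mu)/(c_i-c')=1/d$.

The diagonal entry of (S10) is therefore

$$\sum_ip_i(\mu)\frac{r_b(c_i)-r_b(c)}{(c_i-c)(c_i-c')}=\frac{\beta s_b^2}{(s_b-c)(s_b-c')}\left[\frac1d+\sum_i\frac{p_i(\mu)}{s_b-c_i}\right]. \tag{S13}$$

Here we used $r_b(c_i)-r_b(c)=\beta s_b^2(c_i-c)/[(s_b-c_i)(s_b-c)]$ and partial fractions. All contents are at most $s/2\le s_b/2$, and $d\ge s$. Hence (S13) is at most $4\beta(3/s)\le12/s^3$. ∎

As a check, take $b=1$, $\mu=e_1$ and $\nu=\nu'=0$, so that $F\propto M$. Then (S10) is the variance of $\|M\|_2^2/Z_1$. The moments of the Beta distribution give $(s+d)/[d(s-1)(s+1)^2]$. Equation (S13), with $c=c'=0$, $c_i=\pm1$ and $p_i=(d\pm1)/(2d)$, gives the same value.

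### The cutoff

The functions $r_0$ and $r_1$ differ appreciably at large contents. We therefore need a slowly varying cutoff that controls the moments $m_j(\lambda)=\sum_ip_i(\lambda)c_i^j$. Put $\tau=(s/4)^{3/2}$.

**Lemma 3.** *There is a finitely supported function $g$ from signatures to $[0,1]$, with $g(0)=1$, such that every $\lambda$ satisfies*

$$\sum_ip_i(\lambda)\,[g(\lambda+e_i)-g(\lambda)]^2\le(48/\tau)^2. \tag{S14}$$

*On its support,*

$$\lambda_1\le s/4+1,\qquad m_4\le2\tau^2,\qquad m_2\le\sqrt2\,\tau,\qquad|m_1|\le2\sqrt2\,\tau/d. \tag{S15}$$

*Proof.* Let $\xi(t)$ be the indicator function of $\bigcup_{i=1}^d[c_i-1,c_i]$ minus that of $[-d,0]$. Write $\xi_j=\int t^j\xi(t)\,dt$, so $\xi_0=0$. Define

$$K(\lambda)=\xi_3+\xi_4/d=\int t^3(1+t/d)\,\xi(t)\,dt.$$

Both $t^3(1+t/d)$ and $\xi$ are non-positive on $[-d,0]$ and non-negative outside it. The integrand is therefore non-negative. Also $K(0)=0$.

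Comparing residues with (S5) gives the Perelomov-Popov generating function [18],

$$1+d\sum_i\frac{p_i}{z-c_i}=\prod_{i=1}^d\frac{z-c_i+1}{z-c_i}=\Big(1+\frac dz\Big)\exp\Big(\sum_{j\ge1}\frac{\xi_j}{z^{j+1}}\Big).$$

Expanding at large $z$ yields

$$m_1=\xi_1/d,\qquad m_2=\xi_1+\xi_2/d,\qquad m_4=K+\tfrac12\xi_1^2+\xi_1\xi_2/d.$$

Thus $2m_4=2K+m_2^2-(\xi_2/d)^2$. Since $m_2^2\le m_4$, we obtain

$$m_4+(\xi_2/d)^2\le2K. \tag{S16}$$

In particular $m_2\le\sqrt{2K}$ and $d|m_1|\le m_2+|\xi_2|/d\le2\sqrt{2K}$.

Set $G=\sqrt{1+K}$ and $g=\min\{1,\max\{0,2-2G/\tau\}\}$. Then $g(0)=1$ because $\tau\ge2$. On the support $K<\tau^2$, which gives the moment bounds in (S15).

If $\lambda_1\ge1$, the interval $[\lambda_1-1,\lambda_1]$ contributes at least $(\lambda_1-1)^3$ to $K$. If $c_d\le-2d$, the interval $[c_d-1,c_d]$ contributes at least $8d^3>\tau^2$. On the support we thus have $-2d<c_i\le s/4+1$ for all $i$. This completes (S15) and shows that the support is finite.

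For (S14) we may assume that $\lambda$ or some $\lambda+e_i$ is in the support. Then all contents of $\lambda$ obey $|c_i|\le2d$. A step of content $c$ changes $K$ by

$$\delta K=3c^2+\tfrac12+(4c^3+2c)/d,$$

so $|\delta K|\le12c^2+1$. Since $|\delta G|\le|\delta K|/G(\lambda)$, (S16) gives

$$\sum_ip_i(\delta G)^2\le\frac{288m_4+2}{1+K}\le576.$$

Finally, $|\delta g|\le2|\delta G|/\tau$. ∎

### Error and resource analysis

We now prove Proposition 3. All constants here are absolute. Let $g$ also denote the operator equal to $g(\lambda)$ on $\mathcal H_\lambda$, and let $\Pi$ project onto its range. Let $\hat\Psi_b:L_b^2\to\mathcal E\otimes L_b^2$ be multiplication by the unit vector $|\Psi_M\rangle$. There are two errors to control besides that of Lemma 2.

The first comes from normalizing $M$. Put $\zeta=\|M\|_2^2/Z_b$, so that $\hat M_b^\dagger\hat M_b=\zeta$. For a unit vector $f=\Pi f$, the vector $X_bf$ has norm at most $\sqrt2$. It involves only $\mu_1\le s/4+2\le s/2-1$. Equation (S9) and Lemma 2 give

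$$\|\zeta I_bf-I_bX_b^\dagger X_bf\|=O(s^{-3/2}).$$

By (S7), (S8) and (S15),

$$\|(X_b^\dagger X_b-1)\Pi\|\le\max_{g(\lambda)>0}\beta\,(|m_1|+2m_2/s)=O(s^{-3/2}).$$

Hence $\|(1-\zeta)I_b\Pi\|=O(s^{-3/2})$. The same bound holds after tensoring with $\mathcal E$. For each $M$, the vectors $|\Psi_M\rangle$ and $M/\sqrt{Z_b}$ are at distance $|1-\sqrt\zeta|\le|1-\zeta|$. Combining this with (S9) and Lemma 2, we find

$$\|(\hat\Psi_bI_b-I_bX_b)\Pi\|+\|(\hat\Psi_b^\dagger I_b-I_bX_b^\dagger)\Pi\|=O(s^{-3/2}). \tag{S17}$$

The second error is the difference between the ensembles. The operator $X_0g-gX_1$ has weights

$$g(\lambda)\big[\sqrt{r_0(c_i)}-\sqrt{r_1(c_i)}\big]+\sqrt{r_1(c_i)}\,\big[g(\lambda)-g(\lambda+e_i)\big].$$

The constant and linear terms in (S8) do not depend on $b$. Therefore $|r_0-r_1|\le2c^2/s^3$ and $(\sqrt{r_0}-\sqrt{r_1})^2\le8c^4/s^6$ for $c\le s/2$. Equation (S7) and Lemma 3 give

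$$\|X_0g-gX_1\|\le4\tau/s^3+48\sqrt2/\tau=O(s^{-3/2}). \tag{S18}$$

The same bound holds with $0$ and $1$ exchanged.

We add up the errors with the adversary method [19]. As in the work of Belovs and Rosmanis on approximate counting [20], the adversary operator is a slowly varying combination of isometries between matching representations. Here it is

$$\Gamma=I_0\,g\,I_1^\dagger:L_1^2\to L_0^2,\qquad\|\Gamma\|\le1.$$

We have

$$\hat\Psi_0\Gamma-\Gamma\hat\Psi_1=(\hat\Psi_0I_0-I_0X_0)gI_1^\dagger+I_0(X_0g-gX_1)I_1^\dagger+I_0\big[(I_1X_1^\dagger-\hat\Psi_1^\dagger I_1)g\big]^\dagger.$$

By (S17) and (S18), this has norm $O(s^{-3/2})$. Exchanging $0$ and $1$ and taking the adjoint gives the same bound for $\hat\Psi_0^\dagger\Gamma-\Gamma\hat\Psi_1^\dagger$.

A call to $V_M=V_M^\dagger$ acts on functions of $M$ as the unitary

$$\hat V_b=1-|0\rangle\langle0|+\hat\Psi_b\langle0|+|0\rangle\hat\Psi_b^\dagger-\hat\Psi_b\hat\Psi_b^\dagger.$$

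Consequently,

$$\|\hat V_0\Gamma-\Gamma\hat V_1\|=O(s^{-3/2}). \tag{S19}$$

Adding a control qubit or a workspace does not increase this norm.

Consider a protocol with $T$ calls, and defer its measurements to the end. Its state after $t$ calls is a function of $M$, and so defines a unit vector $\Phi_b^t$ in the tensor product of its registers with $L_b^2$. Let

$$w_t=\langle\Phi_0^t,\Gamma\,\Phi_1^t\rangle.$$

The initial state is independent of $M$, and $\Gamma$ maps the constant function $1$ to itself, so $w_0=1$. Gates other than calls commute with $\Gamma$. By (S19), each call changes $w_t$ by $O(s^{-3/2})$.

The projector onto acceptance also commutes with $\Gamma$. If $P_0$ and $P_1$ are the average acceptance probabilities, then

$$|w_T|\le\sqrt{P_0P_1}+\sqrt{(1-P_0)(1-P_1)}\le\sqrt{1-(P_0-P_1)^2}\le\sqrt{24/25}.$$

Therefore $T=\Omega(s^{3/2})$. ∎

### Parameter choices for the lower bounds

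Write $\theta=d/s\ge1$. Fix $k$ and let $s\to\infty$, so that $s_0/s\to\sqrt k$.

**Lemma 4.** *The following hold with probability $1-o(1)$, uniformly in $d\ge s$. In ensemble 1, $MM^\dagger$ has one eigenvalue $(1+o(1))(1+\theta)$, and the others equal $1$. In ensemble 0, all eigenvalues lie between $1$ and $(1+o(1))(1+\theta/\sqrt k)$, and at most $k$ exceed $1$.*

*Proof.* If $1/y$ has distribution $\mathrm{Beta}(z,d)$, then $\mathbb Ey=1+d/(z-1)$ and $\mathrm{Var}\,y\le(\mathbb Ey)^2/(z-2)$. Chebyshev's inequality gives $y_j=(1+o(1))(1+d/s_b)$ with probability $1-o(1)$. This settles ensemble 1.

In ensemble 0, $M$ is a unitary times $\prod_j(1+a_j|v_j\rangle\langle v_j|)$. Here $a_j=\sqrt{y_j}-1\ge0$, and the $v_j$ are independent uniformly random unit vectors. Each factor has an inverse of norm at most one, and the product fixes every vector orthogonal to all the $v_j$. So all singular values are at least $1$, and at most $k$ exceed $1$.

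Let $a=\max_ja_j$ and $\omega=\max_{i\ne j}|\langle v_i|v_j\rangle|$. Each squared overlap has mean $1/d$, so $\omega\le s^{1/4}d^{-1/2}$ with probability $1-o(1)$. Since $a=O(\sqrt{d/s})$, both $\omega$ and $a\omega$ tend to zero. Expanding the product gives

$$\|M\|\le1+a(1+k\omega)+2^ka^2\omega=(1+o(1))(1+a).\qquad∎$$

For Theorem 1, put $\gamma=2e^{2n+1}$ and choose $k$ so that $2^{n+1}k^{1-n/2}\gamma\le1$. First assume $C_n/d\le\epsilon\le1$, and set

$$\theta=(\gamma\epsilon d)^{1/n},\qquad s=\big(d^{n-1}/(\gamma\epsilon)\big)^{1/n}.$$

The constant $C_n$ is chosen large enough that $\theta\ge\sqrt k$ and $2n\gamma\theta^{1-n}\le1$. Then $s\le d$, and $s\to\infty$ as $d\to\infty$.

The reduced state is $\rho_A=MM^\dagger/\mathrm{Tr}\,MM^\dagger$. With probability $1-o(1)$, Lemma 4 gives

$$d^{n-1}R_n\le1+\frac{2k}{d}\left(\frac{2\theta}{\sqrt k}\right)^n\le1+\epsilon\le e^\epsilon\qquad\text{in ensemble 0},$$

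$$d^{n-1}R_n\ge\frac{1+\theta^n/(2d)}{(1+2\theta/d)^n}\ge(1+\gamma\epsilon/2)\,e^{-\epsilon}\ge e^{2n\epsilon}\qquad\text{in ensemble 1}.$$

The last step uses $e^{(2n+1)\epsilon}\le1+\epsilon e^{2n+1}$ for $\epsilon\le1$.

The two ranges of $S_n$ are separated by at least $(2n-1)\epsilon/(n-1)>2\epsilon$. Comparing an $\epsilon$-accurate estimate with a fixed threshold therefore gives acceptance probabilities that differ by at least $1/3-o(1)$. By Proposition 3, the estimate needs

$$\Omega(s^{3/2})=\Omega\big((d^{n-1}/\epsilon)^{3/(2n)}\big)$$

calls. For $\epsilon<C_n/d$, the bound $\Omega(d^{3/2})$ obtained at $\epsilon=C_n/d$ still applies. This proves Eq. (3). Taking $d+1=\lfloor e^S\rfloor$ ensures $S_n\le S$ for every state in either ensemble, and gives the lower bound in Eq. (2).

For Theorem 2, take $k=400$ and $s=d/20$. By Lemma 4, with probability $1-o(1)$,

$$x_{\max}=\frac{21+o(1)}d\quad\text{in ensemble 1},\qquad x_{\max}\le\frac{2+o(1)}d\quad\text{in ensemble 0}.$$

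The ratio exceeds $e^2$ and the difference exceeds $2/d$. Measuring $S_\infty$ to within $1$, or $x_{\max}$ to within $1/d$, therefore needs $\Omega(d^{3/2})$ calls. Choosing $d+1=\lfloor1/\eta\rfloor$ gives the bound $\Omega(\eta^{-3/2})$. ∎
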